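\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Arbitrary torus systems and foliation detected multislopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact, oriented, irreducible 3-manifold with empty or incompressible toral boundary, cut into pieces along any finite family of disjoint incompressible tori. We show that a rational boundary multislope of $M$ is detected by a co-oriented taut foliation if and only if it extends to detected rational multislopes of the pieces that agree along every separating torus. This extends Lyu's converse to the gluing theorem of Boyer, Gordon and Hu. For closed $M$ we also determine when the multislopes can be made to agree along the non-separating tori. This fails for graph manifolds of every positive first Betti number, and for a manifold whose only JSJ piece is hyperbolic.
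\end{abstract}

\maketitle

\section{introduction}

Slope detection, as developed by Boyer--Clay~\cite{BC} and Boyer--Gordon--Hu~\cite{BGH}, reduces the construction of taut foliations on a toroidal 3-manifold to a matching problem for slopes on its pieces. We determine when such a matching is also necessary.

Call a 3-manifold \textit{toral} if it is compact, connected, oriented and irreducible, and its boundary is a possibly empty union of incompressible tori. A \textit{slope} on a torus $T$ is a point of $\mathrm{PH}_1(T;\R)$, and a \textit{multislope} is a choice of slope on each boundary torus.

\begin{defn}[cf.~\cite{BGH}]
A multislope of a toral manifold is \textit{CTF-detected}, or just \textit{detected}, if some co-oriented taut foliation meets each boundary torus transversely in a suspension foliation of the given slope. In particular, the empty multislope of a closed manifold is detected when the manifold has a co-oriented taut foliation.

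A \textit{torus system} $\T$ in a toral manifold $M$ is a finite family of disjoint incompressible tori in its interior. The \textit{pieces} are the components of $M$ cut along $\T$. A \textit{labelling} is a choice of multislope for each piece. It is \textit{detected} if each of these multislopes is, and it \textit{matches} along $T\in\T$ if the two slopes it gives to $T$ agree. It is \textit{coherent} if it is detected and matches along every torus of $\T$.
\end{defn}

Coherent labellings are the CTF-gluing coherent multislopes of~\cite{BGH}. For one separating torus the matching problem is solved. Sufficiency below is due to Boyer--Gordon--Hu, and necessity, which they conjectured, is due to Lyu.

\begin{thm}[\cite{BGH}, Theorem 5.2; \cite{Lyu}, Theorem 1.3]\label{thm:lyu}
Let $M$ be a closed toral manifold and let $\T$ consist of one separating torus. Then $M$ admits a co-oriented taut foliation if and only if there is a coherent rational labelling.
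\end{thm}

Sufficiency holds for several tori by \cite{BGH}, Theorem 7.6, and the converse was conjectured there too. Graph manifold rational homology spheres had been treated in~\cite{BC}. Lyu proved a partial converse (\cite{Lyu}, Proposition 5.1). It assumes that $M$ is closed, that every torus in $M$ separates, and that every connected graph or hyperbolic submanifold made of JSJ pieces embeds in a rational homology sphere. Our first result needs none of these assumptions.

\begin{thm}\label{thm:main}
Let $\T$ be any torus system in any toral manifold $M$. A rational multislope of $M$ is CTF-detected if and only if it extends to a detected rational labelling that matches along every separating torus of $\T$.
\end{thm}

Thus the multislope converse holds, even in relative form, for every system of separating tori. It remains to decide when a labelling can also be made to match along non-separating tori. We set aside torus bundles cut along fibres.

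\begin{thm}\label{thm:criterion}
Let $\T$ be a non-empty torus system in a closed toral manifold $M$, and suppose that not every piece is $T^2\times I$. There is a coherent rational labelling if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] the tori of $\T$ do not span $\mathrm{H}_2(M;\Q)$;
\item[(b)] some JSJ piece of $M$ contains a torus that does not separate that piece;
\item[(c)] $M$ has a taut foliation without torus leaves that is co-orientable on each piece of $\T$.
\end{enumerate}
In particular there is one whenever $M$ has a co-oriented foliation without torus leaves.
\end{thm}

In (c) we ask that the first Stiefel--Whitney class of the normal bundle vanish on each piece. Global co-orientability is not required, since slopes carry no orientation. All three conditions can fail, so the multislope converse is false once non-separating tori are admitted.

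\begin{thm}\label{thm:examples}
The following closed toral manifolds admit co-oriented taut foliations, but their JSJ systems have no coherent rational labelling:
\begin{enumerate}
\item infinitely many graph manifolds with $b_1=k$, for each $k\geq1$;
\item a manifold obtained by gluing together the two boundary tori of a hyperbolic manifold.
\end{enumerate}
Every co-oriented foliation of these manifolds has a torus leaf.
\end{thm}

Graph manifolds whose taut foliations all have torus leaves were first found by Brittenham--Naimi--Roberts~\cite{BNR}, and the examples in (1) are in their spirit.

As in~\cite{Lyu}, we make a foliation transverse to the JSJ tori, and the difficulty is that it may meet them in Reeb annuli. Lyu removes these by repeatedly cutting off parts of $M$ and refoliating the rest, which uses that the JSJ graph is a tree. We work one piece at a time instead. A piece without annulus leaves accepts any slopes on all its tori with Reeb annuli at once, while keeping its other slopes. Each torus with Reeb annuli has such a piece on one side, so the piece on the other side may choose the slope. To make the slopes rational we use a result of~\cite{Lyu}, applied only to atoroidal pieces.

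\begin{rem}
Foliations are $C^0$ and transverse to the boundary, and \textit{taut} means that each leaf meets a closed transversal. We cut and paste topologically, which is harmless by~\cite{Cal01,CKR}. We do not address the left-order half of the conjecture in~\cite{BGH}.
\end{rem}

\textbf{Organisation of the paper} Section~\ref{sec:2} contains the constructions near a torus. Section~\ref{sec:3} deals with single Seifert and hyperbolic pieces. We prove Theorems~\ref{thm:main} and~\ref{thm:criterion} in section~\ref{sec:4}, and Theorem~\ref{thm:examples} in section~\ref{sec:5}.

\section{Gluing and Reeb annuli}\label{sec:2}

Here we prove a relative gluing theorem and show how to remove Reeb annuli from the boundary. Both rest on one normal form. The idea of adjusting boundary holonomy inside blown-up leaves comes from \cite{Gab92} and \cite{BGH}.

\subsection{Preparing lemmas}

\begin{lem}\label{lem:taut}
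A co-oriented foliation of a toral manifold $N$ that has no torus leaves and meets $\partial N$ in suspensions is taut.
\end{lem}

\begin{proof}
A leaf meeting $\partial N$ meets a closed transversal in $\partial N$. Any other leaf is a non-torus leaf of the doubled foliation, so it meets a closed transversal in the double by the Novikov--Goodman theorem~\cite{Goo}. Fold this transversal into $N$.
\end{proof}

A \textit{band} is an annulus foliated as the suspension of an increasing homeomorphism of $[0,1]$, its holonomy. By Kneser's classification, a co-oriented foliation of a torus is either a suspension, or consists of a positive even number of Reeb annuli separated by bands or single closed leaves. In the second case we speak of a \textit{Reeb torus}. Closed leaves on a torus are essential curves, so a foliation of a toral manifold has no disc leaves. It has no sphere leaves, by Reeb stability.

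A \textit{gap} of an increasing homeomorphism $u$ of $[0,1]$ is a component of the complement of its fixed set. Its \textit{sign} is that of $u(x)-x$. Call $u$, and its band, \textit{generic} if no fixed point is isolated and every fixed point is a limit both of points moved up and of points moved down. For an example, take the middle-thirds Cantor set as fixed set, with signs alternating by generation. The next fact is well known.

\begin{lem}\label{lem:generic}
Any two generic homeomorphisms are conjugate in $\mathrm{Homeo}_+[0,1]$. If $u$ is generic, then its non-zero powers are generic and $u$ is a commutator.
\end{lem}

\begin{proof}
The gaps are dense, there is no first or last gap, and gaps of both signs lie between any two. A back-and-forth argument gives a bijection between the gaps of two generic homeomorphisms that preserves order and sign. Conjugate gap by gap and extend by continuity. Non-zero powers of $u$ have the same gaps as $u$, with all signs kept or all reversed. Finally, $u^2=vuv^{-1}$ for some $v$, so $u=vuv^{-1}u^{-1}$.
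\end{proof}

A foliation of a torus is in \textit{normal form} if it is an irrational suspension, or a generic band with its two boundary circles identified, or a cyclic alternation of Reeb annuli and generic bands.

\begin{lem}\label{lem:normal}
Let $\F$ be a co-oriented foliation of a toral manifold $N$. There is a co-oriented foliation $\F'$ that is in normal form on $\partial N$, with the same Reeb tori and the same slopes on the other boundary tori. Every compact leaf of $\F'$ is homeomorphic to a leaf of $\F$, and $\F'$ is taut if $\F$ is.
\end{lem}

\begin{proof}
Fix a generic $u$. Let $L$ be a leaf with a closed boundary curve. We claim that some representation $\pi_1(L)\to\mathrm{Homeo}_+[0,1]$ sends every closed boundary curve to a generic element. If $L$ is compact with connected boundary, then it has positive genus, and we write $u$ as a commutator. Otherwise some class $\phi\in\mathrm{H}^1(L;\Z)$ is non-zero on every closed boundary curve, and we use $g\mapsto u^{\phi(g)}$. Indeed, for non-compact $L$ any values can be prescribed, since $\mathrm{H}^2(L,\partial L)=0$. For compact $L$ with $k\geq2$ boundary curves we prescribe $(1,\dots,1,1-k)$.

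Choose a countable dense family $\mathcal C$ among the closed leaves of $\F|_{\partial N}$, containing all those that are isolated on at least one side. Blow up every leaf $L$ of $\F$ that contains a member of $\mathcal C$, and foliate $L\times[0,1]$ using the representation above (see \cite{Gab92}, \S2, or \cite{KR}, \S5). Call the result $\F'$. The new boundary foliations collapse onto the old ones, so slopes and Reeb tori are unchanged. Closed transversals extend across the new regions along the interval fibres. A compact leaf in $L\times[0,1]$ is a copy of $L$.

Each closed leaf of $\F'|_{\partial N}$ either lies in an inserted generic band, or is a limit of such bands. Hence the annuli between consecutive Reeb annuli are generic bands. On a suspension torus with closed leaves, we obtain a generic band by cutting along a closed leaf that does not bound a gap.
\end{proof}

\begin{lem}\label{lem:isotopic}
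Two suspension foliations of a torus in normal form with the same rational slope are isotopic.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:generic} one is carried to the other by a homeomorphism preserving the orientations of the torus and of the slope. This homeomorphism is isotopic to a power of the Dehn twist along the slope. That twist is realised by a foliation-preserving homeomorphism supported over one gap. To see this, write the open annulus over the gap as $\R\times\R/\Z$ with leaves $t+y=\mathrm{const}$, and use $(t,y)\mapsto(t-\tau(t),y+\tau(t))$, where $\tau$ rises slowly from $0$ to $1$.
\end{proof}

\subsection{Gluing}

For separating tori, part (1) below is the relative form of \cite{BGH}, Theorem 7.6; see \cite{Lyu}, Remark 1.4.

\begin{prop}\label{prop:glue}
Consider a detected rational labelling for a torus system $\T$ in a toral manifold $M$.
\begin{enumerate}
\item If it matches along every separating torus, then its restriction to $\partial M$ is detected in $M$.
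\item If it is coherent, then $M$ has a foliation transverse to $\T$ whose restriction to each piece is taut and co-orientable.
\end{enumerate}
\end{prop}

\begin{proof}
Put the detecting foliations in normal form. By Lemma~\ref{lem:isotopic} they can be glued along any torus where the labelling matches. This proves (2).

For (1), glue along the separating tori only. These form a forest in the dual graph, so the co-orientations can be chosen to agree. We get connected manifolds $N_1,\dots,N_m$ with co-oriented taut foliations. The graph with these as vertices and the non-separating tori as edges has no bridge. By Robbins' theorem~\cite{Rob} its edges can be directed so that each lies on a directed cycle. Co-orient the non-separating tori accordingly.

We now make each of these tori a leaf by spinning. Take coordinates $(x,y)$ on a boundary torus $T$ of $N_i$ in which the foliation is transverse to the $x$-circles. Attach $T\times[0,1]$, foliate $T\times[0,1)$ by pulling back under $(x,y,t)\mapsto(x\pm\frac{t}{1-t},y)$, and add $T\times\{1\}$ as a leaf. The $t$-lines are transversals, and the two signs give the two co-orientations of the new leaf. With the prescribed co-orientations we obtain a co-oriented foliation of $M$.

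Every leaf other than the new tori meets a closed transversal in some $N_i$. By tautness, any two points of $N_i$ are joined by a positively transverse path. Following a directed cycle therefore gives a closed transversal through any one of the new tori.
\end{proof}

\subsection{Removing Reeb annuli}

We use the classical stack of saddles (see \cite{Cal07}, Example 4.22) in the following form. Let $\Omega$ be a disc or an annulus, one of whose boundary circles is a polygon with $4m\geq4$ sides. Mark the sides cyclically as positive, transverse, negative, transverse, and so on.

\begin{lem}\label{lem:block}
There is a co-oriented foliation of $\Omega\times S^1$ with the following properties.
\begin{enumerate}
\item The annuli over the positive and negative sides are leaves, co-oriented outwards and inwards respectively. There are no other compact leaves.
\item Over each transverse side it is a band with a single gap.
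\item If $\Omega$ is an annulus, then over the other boundary circle it is linear, of any prescribed slope other than that of the $S^1$ factor. The bands in (2) do not depend on this slope.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth $\theta:\Omega\to[-1,1]$ that equals $\pm1$ exactly on the positive and negative sides respectively, has $d\theta\neq0$ there, is a coordinate on each transverse side, and vanishes on the other boundary circle. Let $\zeta$ be a closed 1-form on $\Omega$ vanishing near the transverse sides, and let $y$ be the coordinate on $S^1$. The form
\[ d\theta+(1-\theta^2)(dy+\zeta) \]
is non-singular and integrable. Apart from the annuli in (1), its leaves cover the non-compact surface $\{|\theta|<1\}$. In (3) it restricts to $dy+\zeta$, and the period of $\zeta$ is arbitrary.
\end{proof}

For one boundary torus the next result is essentially \cite{Gab92}, Corollary 3.1, together with \cite{Lyu}, Lemma 2.4. Reeb annuli also serve as wildcard slopes in~\cite{MZ}. What we need is control of all the boundary tori at once.

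\begin{prop}\label{prop:reeb}
Let $\F$ be a co-oriented foliation of a toral manifold $N$ without torus or annulus leaves. Give each Reeb torus of $\partial N$ an arbitrary slope, and each other boundary torus the slope of $\F$. Then this multislope is detected.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:normal} we may assume that $\F$ is in normal form on $\partial N$. All its compact leaves have negative Euler characteristic. Let $T$ be a Reeb torus with $2n$ Reeb annuli. We will foliate a collar $E\times S^1$, where $E=S^1\times[0,1]$, and attach it to $T$ along the \textit{inner} torus, which lies over $S^1\times\{0\}$. The second factor of $E\times S^1$, called vertical, will correspond to the closed leaves on $T$.

Take disjoint half-discs $D_1',\dots,D_{2n}'\subset E$ with diameters on $S^1\times\{0\}$, and smaller concentric half-discs $D_i\subset D_i'$. Foliate $D_i\times S^1$ as half of a Reeb component. The annulus over the semicircle is then a leaf, and over the diameter we see a Reeb annulus, which we make spiral in the same direction as the $i$th Reeb annulus of $T$. Over the half-annulus $D_i'-D_i$, place the product of a generic band with an interval, the interval running parallel to the semicircles. What remains of $E$ is an annulus $\Omega$, bounded by $S^1\times\{1\}$ and a polygon with $4n$ sides.

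For a non-vertical slope, foliate $\Omega\times S^1$ by Lemma~\ref{lem:block}, taking the semicircles as the positive and negative sides. For the vertical slope, first remove from $\Omega$ a strip $J\times[0,1]$, where $J$ is an arc inside one transverse side. Over the strip place the product of a generic band on $J\times S^1$ with $[0,1]$. The rest of $\Omega$ is a polygon with $4n+4$ sides, and we apply Lemma~\ref{lem:block} to it, the two long sides of the strip being among the positive and negative ones. The outer torus is then a union of two bands, so it carries a suspension of vertical slope.

In either case, between consecutive Reeb annuli of the inner torus we see generic bands alternating with single-gap bands, beginning and ending with a generic one. Together they form a generic band. By Lemma~\ref{lem:generic} a homeomorphism carries the foliation of the inner torus to $\F|_T$, and we use it to attach the collar. One homeomorphism serves for all non-vertical slopes, so every slope on $T$ can be obtained. The result is co-orientable because it deformation retracts to $N$.

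Do this for each Reeb torus. All compact leaves of the collars are annuli. A closed leaf of the new foliation is thus a union of such annuli and at least one compact leaf of $\F$, so it is not a torus. Now apply Lemma~\ref{lem:taut}.
\end{proof}

\section{Seifert and hyperbolic pieces}\label{sec:3}

\subsection{Background}

The JSJ system $\J$ of a toral manifold is a minimal torus system whose pieces are Seifert or hyperbolic. We use its standard properties (see~\cite{Hat}). Any torus system can be isotoped off $\J$. Seifert fibrations of the pieces never have the same fibre slope on the two sides of a torus of $\J$. A JSJ piece containing an essential annulus is Seifert, and the annulus is vertical in some fibration. This fibration is unique up to isotopy unless the piece is $T^2\times I$ or the twisted $I$-bundle over the Klein bottle, which we denote by $K$.

A toral manifold is \textit{atoroidal} if all its incompressible tori are boundary parallel. If it has boundary, then it is hyperbolic, or it is Seifert over a disc with two cone points, an annulus with at most one cone point, or a pair of pants. The manifold $K$ also fibres over the M\"obius band, and the fibre of that fibration is its longitude $\lambda$.

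We quote four results.

\begin{thm}[\cite{Gab83}]\label{thm:gabai}
A closed toral manifold with $b_1>0$ admits a co-oriented taut foliation.
\end{thm}

\begin{thm}[\cite{BR}]\label{thm:br}
Let $\F$ be a taut foliation of a closed toral manifold with no torus or Klein bottle leaves, and let $\T$ be a torus system. After blowing up leaves and an isotopy, $\F$ is transverse to $\T$ and essential in each piece.
\end{thm}

The one obstruction found in~\cite{BR}, a cylindrical component, requires torus leaves. Essential is meant in the sense of~\cite{GO}. It implies that no annulus leaf in a piece is boundary parallel. It also implies that each leaf in the universal cover of a piece is properly embedded, separates, and meets each boundary plane in at most one line.

Call the base of a Seifert manifold \textit{small} if its underlying surface is a sphere or projective plane with finitely many (possibly zero) open discs removed. A Seifert manifold with non-empty boundary and small base embeds in a rational homology sphere.

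\begin{thm}[\cite{BC}, Propositions 6.1, 6.6 and 6.9]\label{thm:bc}
Let $S\ncong T^2\times I$ be a toral Seifert manifold with small base. Let $\F$ be a foliation detecting a multislope with $v$ vertical slopes.
\begin{enumerate}
\item If $S$ is a rational homology sphere, or if $\partial S\neq\varnothing$ and $v=0$, then the base is orientable and $\F$ can be isotoped to be horizontal.
\item If the base is orientable, then $v\neq1$.
\end{enumerate}
\end{thm}

In particular $\lambda$ is the only slope that $K$ can detect. It is detected, by the fibration of $K$ by annuli.

\begin{thm}[\cite{Lyu}, Proposition 4.10 with $J=\varnothing$]\label{thm:irr}
Let $N\ncong T^2\times I$ be a toral manifold that embeds in a rational homology sphere, and let $\alpha$ be a detected multislope. Then every rational multislope that has the same slopes as $\alpha$ where $\alpha$ is rational, and is sufficiently close to $\alpha$ elsewhere, is detected.
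\end{thm}

For Seifert manifolds this is \cite{BC}, Proposition 6.10. Massoni--Zung~\cite{MZ} prove a version for foliations transverse to a fixed flow.

\subsection{Extending multislopes}

\begin{lem}\label{lem:seifert}
Let $N$ be an atoroidal Seifert manifold with boundary, fibred over a planar base.
\begin{enumerate}
\item Any multislope with at least two vertical slopes is detected.
\item Any slopes on all but one boundary torus extend to a detected multislope, which is rational if they are.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is part of \cite{BC}, Proposition 6.9; here is a direct construction. The case $T^2\times I$ is clear. Let $N=P\times S^1$, where $P$ is a pair of pants with boundary $c_1,c_2,c_3$, and let the slopes over $c_1,c_2$ be vertical. If the third slope is not vertical, cut $P$ along an arc from $c_1$ to $c_2$. If it is vertical, cut $P$ along two arcs, from $c_3$ to $c_1$ and to $c_2$, co-oriented consistently along $c_3$. Apply Lemma~\ref{lem:block}, with the copies of the arcs as positive and negative sides, and reglue. There are no closed leaves, so Lemma~\ref{lem:taut} applies. The case of an annulus with one cone point follows by Dehn filling over $c_3$, where the first foliation is linear.

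(2) If a given slope is vertical, choose the last slope vertical and use (1). Otherwise there is a unique class in $\mathrm{H}^1(N;\R)$ that takes the value $1$ on the fibre and vanishes on the given slopes. It is rational if they are. Represent it by a closed form invariant under the circle action. The kernel of this form is a horizontal, hence taut, foliation.
\end{proof}

For a rational multislope $\alpha$ of a toral manifold $N$, let $N[\alpha]$ be a closed manifold obtained by attaching a copy of $K$ to each boundary torus, with $\lambda$ glued to the slope of $\alpha$. This device is taken from~\cite{BGH}. A class in $\mathrm{H}^1(N;\Q)$ that vanishes on $\alpha$ extends over $N[\alpha]$.

\begin{lem}\label{lem:hyp}
Let $N$ be a hyperbolic toral manifold with $n\geq1$ boundary tori.
\begin{enumerate}
\item Any rational slopes on $n-1$ of them extend to a detected rational multislope.
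\item If $N$ does not embed in a rational homology sphere, then every rational multislope is detected.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $\alpha$ is detected whenever a non-zero class in $\mathrm{H}^1(N;\Q)$ vanishes on it. Indeed, $N[\alpha]$ then has a co-oriented taut foliation $\F$ by Theorem~\ref{thm:gabai}. Every incompressible torus in $N[\alpha]$ is isotopic to a component of $\partial N$ and so separates. Hence $\F$ has no torus leaves. Apply Theorem~\ref{thm:br} to $\partial N$. As $N$ is hyperbolic, $\F|_N$ has no annulus leaves. If $\F$ meets a component of $\partial N$ in a suspension, then it is taut on the adjacent copy of $K$ by Lemma~\ref{lem:taut}, so the slope there is that of $\alpha$. The claim now follows from Proposition~\ref{prop:reeb}.

We always have $b_1(N)\geq n$. So in (1) some non-zero class vanishes on the given slopes, and we choose the last slope in its kernel. If $b_1(N)=n$, then filling the tori one at a time along homologically non-torsion slopes yields a rational homology sphere. So in (2) we have $b_1(N)>n$, and the claim applies to every $\alpha$.
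\end{proof}

Our last lemma is a special case of a theorem of Brittenham~\cite{Bri}; see also~\cite{BNR}.

\begin{lem}\label{lem:vertical}
Let $\F$ be a co-oriented essential foliation of a toral Seifert manifold $S$. If some annulus leaf is bounded by fibres, then the boundary curves of all Reeb annuli in $\partial S$ have the fibre slope.
\end{lem}

\begin{proof}
The fibre $h$ generates a normal subgroup of $\pi_1(S)$. So in the universal cover $\tilde S$ it preserves each boundary plane and each lift of the annulus leaf. Suppose that $T\subset\partial S$ has a Reeb annulus of another slope. Let $\tilde T$ be a plane over $T$, let $\ell\subset\tilde T$ be a lift of a closed leaf, and let $L$ be the leaf of $\tilde S$ containing $\ell$.

The lines $h^k\ell$, $k\in\Z$, are parallel, with a Reeb strip between any two. Each leaf separates $\tilde S$ and meets $\tilde T$ in at most one line, so the leaves $h^kL$ are distinct and nested in the same order. The two leaves bounding a Reeb strip are co-oriented both towards, or both away from, the region between them, so no transversal meets both. Hence the family $\{h^kL\}$ is locally finite. It therefore cuts $\tilde S$ into slabs indexed by $\Z$, and $h$ shifts these. Then $h$ preserves no leaf, a contradiction.
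\end{proof}

\section{Torus decomposition and coherent labellings}\label{sec:4}

A torus system is \textit{complete} if its pieces are atoroidal. Every system extends to a complete one. A complete system in a closed manifold contains the JSJ system, up to isotopy. Both main theorems will be deduced from the following proposition.

\begin{prop}\label{prop:core}
Let $\T$ be a non-empty complete system in a closed toral manifold $M$, not all of whose pieces are $T^2\times I$. If condition (b) or (c) of Theorem~\ref{thm:criterion} holds, then there is a coherent rational labelling.
\end{prop}

\subsection{Propagating slopes}

\begin{lem}\label{lem:propagate}
Let $\T$ be a complete system in a toral manifold $N$.
\begin{enumerate}
\item Let $\Rt$ be a non-empty set of pieces. Prescribe rational slopes on $\partial N$, and on some tori of $\T$ having both sides in $\Rt$. These extend to a rational labelling that matches everywhere and is detected on every piece outside $\Rt$.
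\item Any rational slopes on all but one component of $\partial N\neq\varnothing$ extend to a coherent rational labelling.
\end{enumerate}
If all pieces are Seifert, both statements also hold with the word ``rational'' deleted.
\end{lem}

\begin{proof}
(1) Choose a spanning forest of the dual graph in which each tree contains exactly one vertex of $\Rt$, its root. Give arbitrary rational slopes to the tori that are outside the forest and have no slope yet. Now treat the pieces outside $\Rt$ in order of decreasing distance from their roots. When a piece is reached, all its boundary tori have slopes except the one leading to the root. Choose that slope by Lemma~\ref{lem:seifert}(2) or~\ref{lem:hyp}(1).

(2) Proceed in the same way, with the piece containing the remaining boundary torus as the only root. Choose the slope on that torus last.
\end{proof}

\begin{lem}\label{lem:chain}
Let $S\ncong T^2\times I$ be a toral Seifert manifold with a complete system $\T$ of vertical tori.
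\begin{enumerate}
\item If the base is not small, then there are a non-empty set $\Rt$ of pieces and a set of tori with both sides in $\Rt$, such that every labelling that is vertical on these tori is detected on the pieces of $\Rt$.
\item If the base is small, then every detected multislope $\sigma$ of $S$ extends to a coherent labelling, not necessarily rational.
\end{enumerate}
\end{lem}

\begin{proof}
Each piece has planar base, or is a \textit{M\"obius piece}, that is, $K$ fibred over the M\"obius band. The base of $S$ is small exactly when the dual graph is a tree and there is at most one M\"obius piece.

(1) The dual graph contains an embedded cycle, or an embedded path joining two M\"obius pieces. Take the pieces and tori along it. Each planar piece among them has two vertical slopes, so Lemma~\ref{lem:seifert}(1) applies. Each M\"obius piece has the slope $\lambda$.

(2) If $\sigma$ is detected by a horizontal foliation, we restrict that foliation to the pieces. This covers closed $S$: either Theorem~\ref{thm:bc}(1) applies, or $b_1(S)>0$, in which case the base is a sphere, the Euler number is zero, and $S$ has a horizontal fibration. It also covers the case where $\sigma$ has no vertical slope.

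In the remaining cases, Theorem~\ref{thm:bc}(2) gives two boundary tori on which $\sigma$ is vertical, or one such torus and a M\"obius piece. Let $\Rt$ consist of the pieces on the embedded path joining them, and give the vertical slope to the tori on this path. As in (1), every extension is detected on $\Rt$. Conclude by Lemma~\ref{lem:propagate}(1).
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Parallel tori can be given equal slopes, so we may assume that no piece is $T^2\times I$. We may also assume that $\T$ contains the JSJ system $\J$. In each Seifert JSJ piece, the remaining tori of $\T$ can be isotoped to be all vertical or all horizontal. Horizontal tori occur only if the piece is closed, and they cut it into $I$-bundles. Then $\T$ is a single separating torus and $M=K\cup K$. In that case $M$ has a co-oriented taut foliation, by Theorem~\ref{thm:gabai} under (b) and directly under (c), and Theorem~\ref{thm:lyu} applies. So we assume that the tori are vertical.

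\textit{Step 1: reductions.} If some hyperbolic piece does not embed in a rational homology sphere, take it as $\Rt$ in Lemma~\ref{lem:propagate}(1). The resulting labelling is coherent by Lemma~\ref{lem:hyp}(2). If some Seifert JSJ piece has a base that is not small, use Lemma~\ref{lem:chain}(1) in the same way. We may therefore assume that neither occurs. Every piece of $\T$ then embeds in a rational homology sphere.

It now suffices to find a coherent labelling with real slopes. Indeed, we can then keep its rational slopes and replace each irrational slope by a nearby rational one, the same on both sides of the torus. The new labelling is coherent by Theorem~\ref{thm:irr}.

If $M$ is Seifert, then all tori of $\T$ separate. As above, $M$ has a co-oriented taut foliation, and Lemma~\ref{lem:chain}(2) finishes the proof. So suppose that $\J\neq\varnothing$. Every JSJ piece embeds in a rational homology sphere, so (b) fails. Let $\F$ be a foliation as in (c).

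\textit{Step 2: transversality.} The tori of $\T$ inside a JSJ piece separate it, so $\F$ is co-orientable on each JSJ piece. A Klein bottle leaf would be $\pi_1$-injective, so its regular neighbourhood could be isotoped into a JSJ piece. This is impossible, since the leaf is one-sided. By Theorem~\ref{thm:br} we may assume that $\F$ is transverse to $\J$ and essential in the JSJ pieces.

Call a JSJ piece \textit{special} if it contains an annulus leaf and has a Reeb torus in its boundary. The annulus is essential, so a special piece is Seifert. By Lemma~\ref{lem:vertical} it has a fibration in which all its Reeb annuli have the fibre slope. Since fibres do not match along $\J$, no Reeb torus has a special piece on both sides, not even the same piece.

\textit{Step 3: choosing slopes.} Give each torus of $\J$ that is not a Reeb torus the slope of $\F$. A special piece has at least one boundary torus without a slope, so by Lemma~\ref{lem:propagate}(2) the slopes chosen so far extend to a coherent labelling of that piece. By Step 2 these choices do not conflict. Give arbitrary slopes to the remaining Reeb tori.

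Let $N$ be a JSJ piece that is not special. If it has no Reeb torus, then $\F|_N$ detects its multislope, by Lemma~\ref{lem:taut}. Otherwise it has no annulus leaf, and its multislope is detected by Proposition~\ref{prop:reeb}. If $N$ is Seifert, extend this multislope over the tori of $\T$ in $N$ by Lemma~\ref{lem:chain}(2). We have obtained a coherent labelling for $\T$.
\end{proof}

\subsection{Arbitrary systems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Proposition~\ref{prop:glue}(1). For necessity, let $\beta$ be a detected rational multislope. By the same proposition $M[\beta]$ has a co-oriented taut foliation. The components of $\partial M$ separate $M[\beta]$, and $K$ detects only $\lambda$. So it suffices to prove the theorem for $M[\beta]$ with the system $\T\cup\partial M$. We may thus assume that $M$ is closed with a co-oriented taut foliation $\F$, and that $\T\neq\varnothing$. Extend $\T$ to a complete system $\T'$.

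Suppose first that some $T\in\T'$ is non-separating, and choose $T\in\T$ if possible. Apply Lemma~\ref{lem:propagate}(2) to $M$ cut along $T$. This gives a detected rational labelling for $\T'$ that matches everywhere except perhaps along $T$. If $T\notin\T$, then all tori of $\T$ separate $M$, so $T$ does not separate the piece of $\T$ containing it. In either case, Proposition~\ref{prop:glue}(1) applied inside each piece of $\T$ gives the required labelling.

Now suppose that all tori of $\T'$ separate. Then so do the JSJ tori, and not all pieces are $T^2\times I$. If $\F$ has no torus leaf, then (c) holds. A torus leaf is non-separating and incompressible, so it can be isotoped into a JSJ piece. It does not separate that piece, so (b) holds. Proposition~\ref{prop:core} gives a coherent rational labelling for $\T'$, and Proposition~\ref{prop:glue}(1) turns it into one for $\T$.
\end{proof}

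\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that (a) holds. A class in $\mathrm{H}^1(M;\Q)$ that vanishes on every piece is dual to a combination of tori of $\T$. So some class $u$ is non-zero on some piece. Choose a spanning tree of the dual graph, and let $M'$ be $M$ cut along the tori outside the tree. On each of these tori choose a rational slope on which $u$ vanishes, and use it on both sides. This defines a multislope $\beta$ of $M'$ with $b_1(M'[\beta])>0$, so $M'[\beta]$ has a co-oriented taut foliation. The tori of the tree and the components of $\partial M'$ all separate $M'[\beta]$, so they have a coherent rational labelling by Theorem~\ref{thm:main}. It equals $\beta$ on $\partial M'$, since $K$ detects only $\lambda$. It therefore gives a coherent labelling for $\T$.

From now on suppose that (a) fails. Then every torus in a piece of $\T$ separates that piece. Extend $\T$ to a complete system $\T'$, not all of whose pieces can be $T^2\times I$. By Theorem~\ref{thm:main}, applied to each piece of $\T$, there is a coherent rational labelling for $\T$ if and only if there is one for $\T'$. Also, a foliation is co-orientable on the pieces of $\T$ if and only if it is so on those of $\T'$. By Proposition~\ref{prop:core}, each of (b) and (c) therefore gives a coherent rational labelling.

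Conversely, suppose that such a labelling exists and that (b) fails as well. Proposition~\ref{prop:glue}(2) gives a foliation $\F$ transverse to $\T'\supset\J$ that is taut and co-orientable on the pieces of $\T'$. As (b) fails, it is also taut and co-orientable on each JSJ piece. So its compact leaves in a JSJ piece do not separate that piece.

Let $L$ be a torus leaf of $\F$. It cannot lie in a JSJ piece, since (b) fails. So $\J$ cuts $L$ into annuli, which are non-separating and hence essential. No JSJ piece is $T^2\times I$, since $M$ would then be a Sol torus bundle and $\T$ would consist of fibres. Hence a torus of $\J$ crossed by $L$ has Seifert pieces on both sides, with matching fibres. This contradiction shows that $\F$ has no torus leaf, so (c) holds.

The last assertion of the theorem follows from Lemma~\ref{lem:taut}.
\end{proof}

\section{Non-separating tori without coherent labellings}\label{sec:5}

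In this section we prove Theorem~\ref{thm:examples}. Each manifold below contains a non-separating torus, so it has a co-oriented taut foliation by Theorem~\ref{thm:gabai}. Once coherent rational labellings are excluded, Theorem~\ref{thm:criterion} shows that every co-oriented foliation has a torus leaf, and that the JSJ tori span $\mathrm{H}_2(M;\Q)$.

\subsection{Graph manifolds}

Let $P$ be a pair of pants with oriented boundary curves $c_1,c_2,c_3$, and let $h$ be the fibre of $P\times S^1$. Write slopes as $[c_i-x_ih]$ with $x_i\in\R\cup\{\infty\}$. The holonomy of a co-oriented horizontal foliation is an action on $\R$ in which $h$ is the unit translation, and $x_i$ is the translation number of $c_i$. Translation number is a homogeneous quasimorphism of defect $1$. So if a product of $m$ elements is trivial, the sum of their translation numbers has absolute value at most $m-2$.

Glue the first boundary torus to the second so that $x_2=1/x_1$. This map reverses orientation, so the result $Z$ is oriented. We claim that
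\[ |1/x_3|\leq1 \]
for every detected multislope of $P\times S^1$ with $x_2=1/x_1$. If $x_1\in\{0,\infty\}$, then exactly one of $x_1,x_2$ is vertical, and Theorem~\ref{thm:bc}(2) forces $x_3=\infty$. Otherwise Theorem~\ref{thm:bc} shows that $x_3\neq\infty$ and that the foliation is horizontal. Then $|x_3|\geq|x_1+1/x_1|-1\geq1$.

For $k\geq1$ and $p\geq3$, let $C$ be the Seifert manifold over a sphere with $k$ holes and two cone points with
\[ \pi_1(C)=\langle a,b,d_1,\dots,d_k,h\mid h\text{ central},\ a^2=b^p=h,\ abd_1\cdots d_k=1\rangle. \]
Write its boundary slopes as $[d_i-w_ih]$. If a detected multislope has no vertical slope, then the foliation is horizontal, so $\frac12+\frac1p+\sum w_i\leq k$.

Attach a copy of $Z$ to each boundary torus of $C$ so that $w_i=3+1/x_3$. Fibres do not match along any of the $2k$ gluing tori, so these form the JSJ system. A coherent labelling would have $2\leq w_i\leq4$ for all $i$, which contradicts the inequality above. Exactly $k$ of the tori are non-separating, and they are independent in homology, so $b_1=k$. Different $p$ give different JSJ pieces. This proves (1).

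\subsection{A hyperbolic piece}

Let $X$ be the \textit{Berge manifold}, the exterior of the exceptional 1-bridge braid of winding number $7$ in a solid torus~\cite{Ber}. It is hyperbolic (see~\cite{MP}). Embed the solid torus in $S^3$ in the standard way. Write $r$ for slopes on the braid and $s$ for slopes on the boundary of the solid torus, in the usual coordinates, and $X(r,s)$ for the Dehn filling. For a suitable choice of chirality, filling along $r=\infty$, $18$ or $19$ gives a solid torus with meridian $s=r/49$ (\cite{BHW}, \S3). The order of $\mathrm{H}_1(X(p/q,p'/q'))$ is $|pq'-49p'q|$, where $0$ stands for infinite order.

Divide the circle of slopes into the closed arcs
\[ I_1=[-\infty,18],\qquad I_2=[18,19],\qquad I_3=[19,\infty], \]
and let $W$ be the closed set $\bigcup_jI_j\times\frac1{49}I_j$.

\begin{lem}\label{lem:berge}
No rational multislope $(r,s)\notin W$ is detected in $X$.
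\end{lem}

\begin{proof}
We first show that $X(r,s)$ is an L-space, with $\Z/2$ coefficients. Choose $j$ with $r\in I_j$, so that $49s\notin I_j$. Keep $s$ fixed. The endpoints of $I_j$ have distance one, and both give lens spaces or $S^3$. The linear form $pq'-49p'q$ in $(p,q)$ has constant sign on the cone over $I_j$, so the order of $\mathrm{H}_1$ is additive under Farey sums in $I_j$. If two slopes at distance one give L-spaces and the orders add, then their Farey sum gives an L-space (\cite{OS05}, Proposition 2.1). By induction every rational slope in $I_j$ does.

All fillings of $K$ other than along $\lambda$ are L-spaces. The L-space gluing theorem (\cite{RR}, Theorem 6.2; \cite{HRW}, Theorem 13) therefore has the following consequence. If $Y$ has torus boundary and all its rational fillings in a neighbourhood of a rational slope are L-spaces, then attaching $K$ with $\lambda$ along that slope gives an L-space.

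Since $W$ is closed, all rational fillings of $X$ near $(r,s)$ are L-spaces. Attach $K$ along $r$. The result has L-space fillings along all rational $s'$ near $s$. Attaching $K$ along $s$ as well, we find that $X[(r,s)]$ is an L-space. So it has no co-oriented taut foliation \cite{OS04,Bow,KR}, and $(r,s)$ is not detected by Proposition~\ref{prop:glue}(1).
\end{proof}

Glue the two boundary tori of $X$ by a homeomorphism inducing
\[ s=f(r)=\frac{3r-56}{8r-149}. \]
The determinant is $1$. Our coordinates orient one torus as part of $\partial X$ and the other oppositely, so the glued manifold $M$ is oriented. Its JSJ system is the gluing torus. Since $f(\infty)=\frac38$, $f(18)=\frac25$ and $f(19)=\frac13$, we have
\[ f(I_1)=[\tfrac38,\tfrac25],\qquad f(I_2)=[\tfrac25,\infty]\cup[-\infty,\tfrac13],\qquad f(I_3)=[\tfrac13,\tfrac38]. \]
The inequalities
\[ \tfrac13<\tfrac{18}{49}<\tfrac38<\tfrac{19}{49}<\tfrac25 \]
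show that $f(I_j)$ is disjoint from $\frac1{49}I_j$ for each $j$. So the graph of $f$ misses $W$, and by Lemma~\ref{lem:berge} there is no coherent rational labelling. This proves (2) and completes the proof of Theorem~\ref{thm:examples}.

\end{document}
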